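\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,braket,cancel,cite}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\hilb}{\mathcal{H}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}

\begin{document}
\title{\textbf{On classicality and Markovianity in multilevel spin--boson models with arbitrary couplings}}
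\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multilevel system coupled to a boson field by a rotating-wave interaction and repeatedly measured in a fixed basis. For arbitrary form factors, normalizable or singular, and arbitrary bases, we find all cases in which the multitime statistics is classical (Kolmogorov consistent) for every initial state of the system. Consistency at two times already forces the coupling to be flat and the basis to be of one of two explicit types. In all other cases almost every initial state gives a nonclassical process. This disproves a conjecture of Chru\'sci\'nski, Hesabi and Lonigro. For a single fixed initial state, we give necessary and sufficient conditions for classicality whenever the basis contains the ground state, or the coupling is flat, or it is normalizable. The flat case includes classical processes whose decay generator is not diagonalizable. We also prove that Markovianity characterizes flat couplings.
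\end{abstract}

\section{Introduction}

In classical probability, looking at a system does not change it. In Kolmogorov's theory~\cite{Kolmogorov} this principle appears as a relation between the joint distributions of a process at times $0\le t_1\le\dots\le t_n$. For a finite set of values $\X$, it is the \textit{consistency condition}
\begin{equation}\label{eq:cons}
\PP_{n-1}(x_n,t_n;\dots;\cancel{x_j,t_j};\dots;x_1,t_1)=\sum_{x_j\in\X}\PP_n(x_n,t_n;\dots;x_1,t_1),
\end{equation}
and any family of distributions obeying it comes from a stochastic process. Absence of memory is a separate requirement, the \textit{Markov property}
\begin{equation}\label{eq:markov}
\PP(x_n,t_n|x_{n-1},t_{n-1};\dots;x_1,t_1)=\PP(x_n,t_n|x_{n-1},t_{n-1}),
\end{equation}
imposed whenever both sides are defined.

Either property can fail in quantum mechanics. Let a system and a boson bath evolve under a unitary group $U_t=\e^{-\ii t\HH}$, starting from a state $\rho$ of the system (the \textit{preparation}) and the vacuum of the bath. Sharp measurements in an orthonormal basis $\{\ket{x}\}_{x\in\X}$ of the system, with $P_x=\ketbra{x}{x}$, give
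\begin{equation}\label{eq:prob}
\PP_n(x_n,t_n;\dots;x_1,t_1)=\tr\big[C\,(\rho\otimes\ketbra{\vac}{\vac})\,C^\dag\big],\quad C=P_{x_n}U_{t_n-t_{n-1}}\cdots P_{x_1}U_{t_1}.
\end{equation}
As in~\cite{Smirne,Milz,CHL,LCdeph}, we call this process
\begin{itemize}
\item \textit{Markovian} when it obeys Eq.~\eqref{eq:markov};
\item \textit{$k$-classical} when it obeys Eq.~\eqref{eq:cons} for $n\le k$, and \textit{classical} when it does so for all $n$.
\end{itemize}

General criteria relate classicality to coherence~\cite{Smirne}, to discord~\cite{Milz} and to commutativity~\cite{Sakuldee}. They leave open which Hamiltonians and bases actually meet them. For pure dephasing this question was studied in~\cite{LCdeph}. Budini~\cite{Budini1} linked invasiveness to memory in unitary models, using a protocol in which the first and last measurements range over all bases and the middle one is adapted to the state. Memory does not exclude classicality in general~\cite{Milz,Budini2}. More recently, Maity et al.~\cite{Maity} computed two-time violations of Eq.~\eqref{eq:cons} for a damped qubit from a time-local master equation, and Luppi et al.~\cite{Luppi} quantified departures from quantum regression in a spin--boson model by means of pseudomodes.

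Our subject is the multilevel spin--boson model. The system space is $\hilb_{\rm S}=\hilb_\e\oplus\mathbb{C}\ket0$, with a $d$-dimensional excited sector $\hilb_\e$, and
\begin{equation}\label{eq:H}
\HH=H_\e+H_{\rm B}+\sum_{j=1}^d\Big(\ketbra{0}{\e_j}\otimes b^\dag(f_j)+\mathrm{h.c.}\Big).
\end{equation}
Here $H_\e$ is Hermitian on $\hilb_\e$, $\ket{\e_j}\in\hilb_\e$, $H_{\rm B}$ is the free field Hamiltonian, and the $f_j$ are the form factors.

The closest earlier work is by Chru\'sci\'nski, Hesabi and Lonigro~\cite{CHL}, who treated \textit{flat} form factors, $|f_j(\omega)|^2=\gamma_j/2\pi$ on the real line. They proved Markovianity in every basis. They also considered bases containing $\ket0$, assuming that $\Gamma=\sum_j\gamma_j\ketbra{\e_j}{\e_j}$ is nondegenerate and commutes with $H_\e$, and found that only the common eigenbasis is classical. They regarded bases not containing $\ket0$ as nonclassical, and suggested the conjecture that the eigenbasis remains classical when the coupling is not flat.

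We remove the assumptions on the coupling, on $H_\e$ and $\Gamma$, and on the basis, and we work with the exact dynamics. The main result, Theorem~\ref{thm:main}, lists all models and bases that are classical for every preparation. All of them have flat coupling, and outside the list two measurements reveal nonclassicality for almost every preparation. For a fixed preparation we obtain complete classifications in three situations:
\begin{itemize}
\item any coupling, with a basis containing $\ket0$ (Theorem~\ref{thm:comp}). Here the conjecture of~\cite{CHL} fails as soon as one populated level has a non-flat form factor;
\item flat coupling, with any basis (Theorem~\ref{thm:flat}). Here we find classical processes in bases not containing $\ket0$, even with $[H_\e,\Gamma]\ne0$;
\item normalizable coupling, with any basis (Prop.~\ref{prop:zeno}).
\end{itemize}
Theorem~\ref{thm:markov} adds the converse of the Markovianity theorem of~\cite{CHL}.

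Section~\ref{sec:general} defines the class of models, and Section~\ref{sec:flat} describes the flat ones. The results are stated and discussed in Section~\ref{sec:results}, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Generalities on the model}\label{sec:general}

\subsection{Regular and singular couplings}

Let $\mathfrak h$ be the one-boson space and $\mathcal F$ its symmetric Fock space. We write $\ket{\psi,\vac}=\ket\psi\otimes\ket\vac$ and $\ket{\psi,\eta}=\ket\psi\otimes b^\dag(\eta)\ket\vac$. The Hamiltonian~\eqref{eq:H} is \textit{regular} if all $f_j$ belong to $\mathfrak h$ and $H_{\rm B}$ is the second quantization of a self-adjoint operator $\hat\omega$. The $f_j$ need not be orthogonal. In~\cite{CHL}, $\mathfrak h=L^2(\mathbb R)\otimes\mathbb C^d$ and $f_j$ lives in the $j$th mode.

A regular Hamiltonian conserves the number of excitations, that is, the boson number plus the projector onto $\hilb_\e$. Its interaction is bounded on each excitation sector, as are $b(\eta)$ and $b^\dag(\eta)$. Identities involving these operators will be meant on vectors with finitely many excitations.

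Non-normalizable form factors are given a meaning by removing a cutoff. To cover all such constructions at once, we call a strongly continuous unitary group $U_t=\e^{-\ii t\HH}$ on $\hilb_{\rm S}\otimes\mathcal F$ \textit{admissible} if
\begin{equation}
\e^{-\ii t\HH_n}\to U_t\quad\text{strongly, for all }t,
\end{equation}
for some regular Hamiltonians $\HH_n$. All their data, including $H_\e$, may depend on $n$. Examples are the regular models, the flat models (see~\cite{BGGN} for one mode and~\cite{DDR} for several), and ultraviolet-renormalized rotating-wave models~\cite{HLV}. Our proofs do not use these convergence results. \textit{From now on, $U_t$ is any admissible group.}

\subsection{Unitary and reduced dynamics}

An admissible group conserves the number of excitations and fixes $\ket{0,\vac}$. Therefore
\begin{equation}\label{eq:one}
U_t\ket{\psi,\vac}=\ket{V(t)\psi,\vac}+\ket{0,\xi_t(\psi)},\qquad V(t)=\ketbra00+A(t).
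\end{equation}
The survival amplitude operator $A(t)$ acts on $\hilb_\e$ and is extended by zero on $\ket0$. The boson wavefunction $\xi_t(\psi)\in\mathfrak h$ is linear in $\psi$ and vanishes for $\ket\psi=\ket0$. The reduced dynamics is
\begin{equation}
\Lambda_t(\rho)=V(t)\rho V(t)^\dag+\tr\big[(1-V(t)^\dag V(t))\rho\big]\ketbra00 .
\end{equation}

We denote matrix elements in the measurement basis by subscripts, and put $\pi_x=|\braket{x|0}|^2$. Then
\begin{equation}\label{eq:T}
T_{xy}(t):=\bra x\Lambda_t(P_y)\ket x=|V_{xy}(t)|^2+\pi_x\big(1-\|V(t)y\|^2\big).
\end{equation}
We also set
\begin{equation}
\X_0=\{x:\pi_x>0\},\qquad \X_\e=\{x:\pi_x=0\},\qquad \W=\operatorname{span}\{\ket x:x\in\X_0\},
\end{equation}
and choose phases so that $\ket0=\sum_x\sqrt{\pi_x}\ket x$. The basis is \textit{compatible} if it contains $\ket0$.

Let $E$ be the projector onto $\hilb_\e\otimes\ket\vac$, a space we identify with $\hilb_\e$. The group law gives
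\begin{equation}\label{eq:D}
EU_t\ket{0,\xi_s(\psi)}=D(t,s)\ket\psi,\qquad D(t,s):=A(t+s)-A(t)A(s).
\end{equation}
Thus $D$ is the amplitude for reabsorbing an emitted boson, known in decay theory as the regeneration term~\cite{FGR}.

\subsection{Evolution of the field}

Measurements in an incompatible basis create further excitations. We shall control them through the Heisenberg equation of the field, which remains valid in every admissible limit.

\begin{proposition}\label{prop:field}
For $\ket{0,\eta}$ in the domain of $\HH$, define $\hat\omega\eta\in\mathfrak h$ and $W\eta\in\hilb_\e$ by $\HH\ket{0,\eta}=\ket{0,\hat\omega\eta}+\ket{W\eta,\vac}$. Then $\hat\omega$ is self-adjoint. Write $\eta_u=\e^{-\ii u\hat\omega}\eta$. For $\eta$ in the domain of $\hat\omega$, the vector $w_u=W\eta_u$ is continuous in $u$, and
\begin{equation}\label{eq:field}
U_t^\dag\, b^\dag(\eta_t)\,U_t=b^\dag(\eta)+\ii\int_0^t\dd u\;U_u^\dag\ketbra{w_u}{0}U_u .
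\end{equation}
\end{proposition}
This is proved in Appendix~\ref{app:field}.

\section{Flat couplings}\label{sec:flat}

\subsection{Spectral density and semigroup property}

For $\im z>0$, the self-energy $\Sigma(z)$ on $\hilb_\e$ is defined by
\begin{equation}\label{eq:sigma}
\big(z-\Sigma(z)\big)^{-1}=E(z-\HH)^{-1}E=-\ii\int_0^\infty\dd t\;\e^{\ii zt}A(t).
\end{equation}
For a regular model, $\Sigma(z)=H_\e+\int\dd J(\omega)/(z-\omega)$, where the positive matrix measure $J$ is the spectral density. In the setting of~\cite{CHL}, $\dd J=\sum_j|f_j(\omega)|^2\ketbra{\e_j}{\e_j}\,\dd\omega$.

For an admissible model, $\Sigma$ is a pointwise limit of such functions, so $\im\Sigma\le0$. Eq.~\eqref{eq:sigma} also gives $\Sigma(\ii r)=o(r)$ as $r\to\infty$. Hence $\Sigma$ has a unique Nevanlinna representation
\begin{equation}
\Sigma(z)=\Sigma_0+\int\Big(\frac1{z-\omega}+\frac{\omega}{1+\omega^2}\Big)\dd J(\omega),\qquad\Sigma_0=\Sigma_0^\dag,
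\end{equation}
in which $J$ is the vague limit of the cutoff spectral densities.

We call the coupling \textit{flat} if $\dd J=\Gamma\,\dd\omega/2\pi$ for a constant matrix $\Gamma\ge0$, possibly zero. This happens exactly when $\Sigma$ is constant, and we then write $\Sigma=H_\e-\ii\Gamma/2$. By Eq.~\eqref{eq:sigma}, flatness is equivalent to
\begin{equation}\label{eq:K}
V(t)=\e^{tK}\quad(t\ge0),\qquad K=-\ii H_\e-\tfrac12\Gamma,\qquad K\ket0=K^\dag\ket0=0.
\end{equation}
It is therefore also equivalent to $D(t,s)=0$ for all $t,s\ge0$.

\subsection{Outgoing bosons}

For any coupling, consider the closed subspace of bosons that are never absorbed,
\begin{equation}
\OO=\{\eta\in\mathfrak h:\ EU_t\ket{0,\eta}=0\ \text{ for all }t\ge0\}.
\end{equation}
By Eq.~\eqref{eq:D}, $\xi_s(\psi)\in\OO$ if and only if $D(t,s)\ket\psi=0$ for all $t\ge0$. The next statement extends to all couplings a property used in~\cite{CHL} for flat ones.

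\begin{proposition}\label{prop:out}
If $\eta\in\OO$ and $t\ge0$, then $\eta_t\in\OO$ and $U_t\,b^\dag(\eta)=b^\dag(\eta_t)\,U_t$.
\end{proposition}
\begin{proof}
For $t\ge0$, $U_t$ restricts to a strongly continuous semigroup on $\ket0\otimes\OO$. Take $\ket{0,\eta}$ in the domain of its generator, and write $U_t\ket{0,\eta}=\ket{0,\eta(t)}$. Differentiating gives $\ii\dot\eta(t)=\hat\omega\eta(t)$ and $W\eta(t)=0$. Hence $\eta(t)=\eta_t$, and the integral in Eq.~\eqref{eq:field} vanishes. Such vectors $\eta$ are dense in $\OO$.
\end{proof}

\section{Markovianity and classicality}\label{sec:results}

\subsection{Markovianity and quantum regression}

\begin{theorem}\label{thm:markov}
The following are equivalent:
\begin{itemize}
\item[(i)] the coupling is flat;
\item[(ii)] for every basis and preparation, the process is Markovian and obeys the regression formula
\begin{equation}\label{eq:regr}
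\PP_n(x_n,t_n;\dots;x_1,t_1)=\bra{x_1}\Lambda_{t_1}(\rho)\ket{x_1}\prod_{j=2}^nT_{x_jx_{j-1}}(t_j-t_{j-1});
\end{equation}
\item[(iii)] the process is Markovian for one compatible basis and one preparation with $\rho_{xx}>0$ for all $x$.
\end{itemize}
\end{theorem}

The new implication is (iii)$\Rightarrow$(i). Regression for flat form factors is known~\cite{CHL,LCregr} and is implicit in quantum stochastic calculus~\cite{HP}. We adapt the argument of~\cite{CHL} to the present definition of flatness.

\begin{proof}
(i)$\Rightarrow$(ii). Let $\mathcal F_\OO$ be the span of the vectors $b^\dag(\eta^1)\cdots b^\dag(\eta^k)\ket\vac$ with $k\ge0$ and $\eta^i\in\OO$. Since $\xi_t(\psi)\in\OO$ for $t\geq0$, Prop.~\ref{prop:out} shows that $\hilb_{\rm S}\otimes\mathcal F_\OO$ is invariant under $U_t$, $t\ge0$. It is also invariant under every $P_x$. For a pure preparation, the state after an outcome $y$ is thus $\ket y\otimes\ket\varphi$ with $\varphi\in\mathcal F_\OO$.

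By Prop.~\ref{prop:out} and its adjoint, $U_t^\dag P_xU_t$ commutes with $b^\dag(\eta)$ and $b(\eta)$ for $\eta\in\OO$. After normal ordering, its expectation in $\ket y\otimes\ket\varphi$ is $\|\varphi\|^2$ times its expectation in $\ket{y,\vac}$, which is $T_{xy}(t)$. Iteration and linearity in $\rho$ give Eq.~\eqref{eq:regr}, and hence Eq.~\eqref{eq:markov}.

(ii)$\Rightarrow$(iii) is immediate. Assume (iii), and let $x,y\ne0$. Since $\ket{0,\vac}$ is stationary and $\rho_{00}>0$, we have $\PP(x,t+s|0,s;0,0)=0$. The Markov property gives $\PP(x,t+s|0,s)=0$ and, applied once more,
\begin{equation}
0=\PP_3(x,t+s;0,s;y,0)=\rho_{yy}|D_{xy}(t,s)|^2 .
\end{equation}
Hence $D=0$.
\end{proof}

The requirement $\rho_{00}>0$ cannot be dropped. An excited qubit coupled to a single oscillator is Markovian in the energy basis, because each outcome determines the global state.

\subsection{Measurements in compatible bases}

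Classicality does not forbid reabsorption in such a direct way, since a classical process may return to a state it has left. The following lemma shows that unitarity rules this out. It makes no differentiability assumption, which is essential for singular couplings.

\begin{lemma}\label{lem:rigid}
Let $U_t$ be any strongly continuous unitary group, and $\{\ket y\}_{y\in\Y}$ a finite orthonormal family. For $x,y\in\Y$ set $a_{xy}(t)=\bra xU_t\ket y$, $p_{xy}=|a_{xy}|^2$, and
\begin{equation*}
\Delta_{xy}(t,s)=a_{xy}(t+s)-\sum_{z\in\Y}a_{xz}(t)a_{zy}(s),\qquad m(t)=\max_{x\in\Y}\max_{0\le r\le t}\big(1-p_{xx}(r)\big).
\end{equation*}
Suppose that there are constants $\kappa>0$ and $c\ge0$ such that, for all $x,y\in\Y$ and $t,s\ge0$,
\begin{equation}\label{eq:rigid}
\kappa|\Delta_{xy}(t,s)|^2\le p_{xy}(t+s)-\sum_{z\in\Y}p_{xz}(t)p_{zy}(s)\le|\Delta_{xy}(t,s)|^2+c\,t\,m(t).
\end{equation}
Then $a_{xy}(t)=\delta_{xy}\e^{\lambda_yt}$ for $t\ge0$, with constants $\lambda_y\in\mathbb C$.
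\end{lemma}
The proof is in Appendix~\ref{app:rigid}.

\begin{theorem}\label{thm:comp}
For any coupling, any compatible basis and any preparation $\rho$, the following are equivalent:
\begin{itemize}
\item[(i)] the process is classical;
\item[(ii)] the process is $3$-classical;
\item[(iii)] for each $y\ne0$ with $\rho_{yy}>0$, there is $\lambda_y$ such that $A(t)\ket y=\e^{\lambda_yt}\ket y$ for all $t\ge0$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $\Y$ be the set of $y\neq0$ with $\PP_1(y,t_1)>0$ for some $t_1\ge0$. After such an outcome the global state is $\ket{y,\vac}$. For $x\ne0$, two-time consistency gives
\begin{equation}
\PP_1(x,t_1+t)\ge|A_{xy}(t)|^2\,\PP_1(y,t_1),
\end{equation}
so $A_{xy}(t)=0$ for $y\in\Y$, $x\notin\Y$. For $x,y\in\Y$, consistency at the times $t_1$, $t_1+s$, $t_1+s+t$ then reads
\begin{equation}
|A_{xy}(t+s)|^2=\sum_{z\in\Y}|A_{xz}(t)|^2|A_{zy}(s)|^2+|D_{xy}(t,s)|^2 .
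\end{equation}
Lemma~\ref{lem:rigid} applies to the vectors $\ket{y,\vac}$, with $\Delta_{xy}=D_{xy}$, $\kappa=1$ and $c=0$. This gives (iii).

Assume (iii). Then every boson emitted from a populated level lies in $\OO$, so the outcome $0$, once obtained, is repeated forever. An outcome $y\neq0$ is found first with probability $\rho_{yy}\e^{2t_1\re\lambda_y}$. After a further time $t$ it is repeated with probability $\e^{2t\re\lambda_y}$, and is otherwise followed by $0$. These are the distributions of a classical particle that starts at $y$ with probability $\rho_{yy}$ and falls to $0$ at rate $-2\re\lambda_y$.
\end{proof}

For flat couplings, (iii) says that the populated basis vectors are eigenvectors of $K$. This contains the criterion of~\cite{CHL} and needs neither commutativity nor nondegeneracy.

The conjecture of~\cite{CHL} concerns orthonormal eigenvectors $\ket{\e_j}$ of $H_\e$, each coupled to its own mode and used as the measurement basis. There $A(t)$ is diagonal for all form factors. By Eq.~\eqref{eq:sigma}, however, its $j$th entry is an exponential only if $|f_j|$ is constant almost everywhere on $\mathbb R$. \textit{The process is therefore classical if and only if every populated level has a flat form factor.}

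For example, take $d=1$, a normalizable $f\ne0$, and the excited preparation. With $A(t)=a(t)$, as $t,s\to0$,
\begin{equation}
\PP_1(1,t+s)-\sum_z\PP_2(1,t+s;z,s)=2\re\big[\overline{a(t)a(s)}\,D(t,s)\big]=-2\|f\|^2\,ts+o(ts).
\end{equation}
The measurement destroys the interference between survival and reabsorption, although the reduced state is diagonal at all times.

\subsection{Measurements in arbitrary bases}

\subsubsection{Flat couplings}

For a given preparation, let $\R=\{x:\PP_1(x,t)>0\text{ for some }t\ge0\}$ be the set of outcomes that can occur in a single measurement.

\begin{theorem}\label{thm:flat}
Let the coupling be flat, with arbitrary $H_\e$ and $\Gamma$. For any basis and any preparation $\rho$, the process is classical if and only if one of the following holds.
\begin{itemize}
\item[(I)] Every $\ket y$ with $y\in\R$ is an eigenvector of $K$.
\item[(II)] $\R=\{+,-\}\cup\Y$, where $\ket\pm=(\ket0\pm\ket v)/\sqrt2$, up to phases, for a unit vector $\ket v\in\hilb_\e$. Moreover, for some $g>0$ and $\lambda_y,k_y\in\mathbb C$,
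\begin{equation}\label{eq:II}
K\ket v=-g\ket v,\qquad K\ket y=\lambda_y\ket y+k_y\ket v\quad(y\in\Y),
\end{equation}
and the preparation satisfies
\begin{equation}\label{eq:IIrho}
\re\sum_{y\in\Y}k_y\,\e^{\lambda_yt}\bra y\rho\ket0=0\qquad\text{for all }t\ge0.
\end{equation}
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:flat}. In case (II), the outcome flips between $+$ and $-$ at rate $g/2$, and each level $y$ feeds the two with equal rates. Condition~\eqref{eq:IIrho} holds for every preparation in the excited sector, and for every preparation diagonal in the measurement basis. For $d=1$ this case can be read off a formula of~\cite{Maity}, whose two-time violation in the $\sigma_x$ basis vanishes at zero level splitting. The theorem shows that a classical decay can spread the ground state over at most two basis vectors, and that cascades with $k_y\ne0$ are allowed.

\paragraph{A classical cascade.} Let $d=2$, let $\ket v,\ket y$ be an orthonormal basis of $\hilb_\e$, and for $0<k\le\gamma$ take
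\begin{equation}
H_\e=\frac{\ii k}{2}\big(\ketbra yv-\ketbra vy\big),\qquad\Gamma=\gamma+k\big(\ketbra vy+\ketbra yv\big).
\end{equation}
Then $[H_\e,\Gamma]\ne0$, and $K=-\gamma/2-k\ketbra vy$ is a Jordan block on $\hilb_\e$. For the preparation $\ket y$, no compatible basis is classical, by Theorem~\ref{thm:comp}. The incompatible basis $\{\ket+,\ket-,\ket y\}$ is classical, by Theorem~\ref{thm:flat}.

\begin{remark}
The eigenvalue of $\ket v$ in Eq.~\eqref{eq:II} must be real because the basis is fixed. An eigenvalue $-g-\ii\epsilon$ is made real by subtracting $\epsilon$ times the excitation number from $\HH$. This amounts to measuring in the rotating basis $(\ket0\pm\e^{-\ii\epsilon t}\ket v)/\sqrt2$.
\end{remark}

\subsubsection{Normalizable couplings}

For regular models, the usual argument for the quantum Zeno effect~\cite{MS} gives the answer.

\begin{proposition}\label{prop:zeno}
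For a regular model, any basis and any preparation $\rho$, the process is classical if and only if $\ket{y,\vac}$ is an eigenvector of $\HH$ whenever $\rho_{yy}>0$.
\end{proposition}
\begin{proof}
Under this condition the outcome never changes and has distribution $\rho_{yy}$, so the process is classical.

Conversely, let $q(t,s)=\sum_{x\ne y}\PP_2(x,t;y,s)$. After one measurement there are at most two excitations. On these sectors $U_\epsilon-\e^{-\ii\epsilon H_{\rm B}}$ has norm $O(\epsilon)$, so $q(s+\epsilon,s)=O(\epsilon^2)$ uniformly in $s$. Consistency gives $q(s+\epsilon,0)\le q(s,0)+q(s+\epsilon,s)$. Hence $q(t,0)\le n\,O(t^2/n^2)$ for every $n$, and $q(t,0)=0$. Thus $T_{yy}(t)=1$ whenever $\rho_{yy}>0$. If $\pi_y=1$, then $\ket y=\ket0$. Otherwise Eq.~\eqref{eq:T} forces $|V_{yy}(t)|=1$ for all $t\ge0$.
\end{proof}

\subsubsection{Arbitrary couplings}

The Zeno argument fails for singular couplings, where transition probabilities can be of order $\epsilon$ or larger. The main result covers these too.

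\begin{theorem}\label{thm:main}
For any admissible model and any orthonormal basis, the following are equivalent:
\begin{itemize}
\item[(i)] the process is classical for every preparation;
\item[(ii)] the process is $2$-classical for every preparation;
\item[(iii)] the coupling is flat and, up to phases, the basis is of one of two types:
\begin{itemize}
\item[(I)] an eigenbasis of $K$;
\item[(II)] the basis obtained from an orthonormal eigenbasis $\{\ket0,\ket v,\dots\}$ of $K$, with $K\ket v=-g\ket v$ and $g>0$, on replacing $\ket0,\ket v$ by $(\ket0\pm\ket v)/\sqrt2$.
\end{itemize}
\end{itemize}
If (iii) fails, then almost every preparation, pure or mixed, violates two-time consistency.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Its main step uses superpositions of the stationary state $\ket{0,\vac}$ with excited states, which make two-time consistency \textit{linear} in the emitted boson. The boson can then be smoothed by averaging over the time of the first measurement, and Prop.~\ref{prop:field} applies however singular the coupling is. This gives the semigroup law on $\W$. Lemma~\ref{lem:rigid} handles the remaining levels.

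Together with Theorem~\ref{thm:markov}, this shows that two-time consistency in a \textit{single} basis, for all preparations, implies the regression formula at all orders in \textit{every} basis.

\section{Conclusions}\label{sec:concl}

We have determined all multilevel spin--boson models and measurement bases whose statistics is classical for every preparation. The coupling must be flat, which is also the exact condition for Markovianity. Diagonal reduced dynamics is not enough, contrary to the conjecture of~\cite{CHL}. For a fixed preparation it is not necessary either, as the classical cascades show.

Our fixed-preparation classification leaves one case open: a coupling that is both singular and non-flat, measured in a basis not containing $\ket0$. There Theorem~\ref{thm:main} shows that the classical preparations form a null set, but we have not described that set. Thermal baths and counter-rotating terms would require new arguments, since we use both the stationarity of $\ket{0,\vac}$ and the conservation of excitations.

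\appendix

\section{Proof of Prop.~\ref{prop:field}}\label{app:field}

Identify the single-excitation sector with $\hilb_\e\oplus\mathfrak h$. For $z=\pm\ii$, let $G=(\HH-z)^{-1}$ on this sector, and let $M=EGE$ on $\hilb_\e$. The matrix $M$ is invertible, because $\im\bra\psi G\ket\psi=\im z\,\|G\psi\|^2$. For $\zeta\in\mathfrak h$, the vector $\eta=G\zeta-GM^{-1}EG\zeta$ lies in the domain of $\HH$ and satisfies
\begin{equation}
E\eta=0,\qquad(\HH-z)\eta=\zeta-M^{-1}EG\zeta .
\end{equation}
Thus $\hat\omega$ is symmetric and $\hat\omega\mp\ii$ are onto, so $\hat\omega$ is self-adjoint. (This is Stenger's lemma~\cite{Stenger}.) Moreover,
\begin{equation}\label{eq:krein}
(\hat\omega-z)^{-1}\zeta=G\zeta-GM^{-1}EG\zeta,\qquad W(\hat\omega-z)^{-1}\zeta=-M^{-1}EG\zeta .
\end{equation}
Fix $z=\ii$ and $\eta=(\hat\omega-\ii)^{-1}\zeta$. Then $w_u=-M^{-1}EG\,\e^{-\ii u\hat\omega}\zeta$, which is continuous in $u$.

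For a regular model, $\hat\omega$ is the original one-boson energy and $W\eta=\sum_j\braket{f_j|\eta}\ket{\e_j}$. The operator $\HH-H_{\rm B}$ is bounded on each sector, and $[\HH-H_{\rm B},b^\dag(\eta_u)]=\ketbra{w_u}0$. Since $b^\dag(\eta_u)=\e^{-\ii uH_{\rm B}}b^\dag(\eta)\e^{\ii uH_{\rm B}}$, differentiating $U_u^\dag b^\dag(\eta_u)U_u$ in the interaction picture gives Eq.~\eqref{eq:field}.

Now let $\HH_n$ be regular approximants of $\HH$. Then $G_n\to G$ strongly and $M_n^{-1}\to M^{-1}$. By Eq.~\eqref{eq:krein}, $\hat\omega_n\to\hat\omega$ in the strong resolvent sense, so $\e^{-\ii u\hat\omega_n}\to\e^{-\ii u\hat\omega}$ strongly. Apply Eq.~\eqref{eq:field} to $\HH_n$ and $\eta^{(n)}=(\hat\omega_n-\ii)^{-1}\zeta$. We have $\eta^{(n)}_u\to\eta_u$ and
\begin{equation}
w_u^{(n)}=-M_n^{-1}EG_n\e^{-\ii u\hat\omega_n}\zeta\to w_u,
\end{equation}
with bounds uniform in $u$ and $n$. On the sector with $k$ excitations, $\|b^\dag(\eta)\|\le\sqrt{k+1}\,\|\eta\|$. Dominated convergence therefore yields Eq.~\eqref{eq:field} for $\HH$. \qed

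\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

\paragraph{Step 1: short-time decay.} Fix $x$ and $r\ge0$, and put $q=1-p_{xx}(r)$. By unitarity, $p_{zx}(r)\le q$ for $z\ne x$, and $\sum_{z\ne x}p_{xz}(r)\le q$. If $\Pi$ projects onto the span of the family, then $\Delta_{xx}(r,r)=\bra xU_r(1-\Pi)U_r\ket x$, so $|\Delta_{xx}(r,r)|\le q$ by the Cauchy--Schwarz inequality. The upper bound in Eq.~\eqref{eq:rigid} gives
\begin{equation}
1-p_{xx}(2r)\ge1-(1-q)^2-2q^2-c\,r\,m(r)=2q-3q^2-c\,r\,m(r).
\end{equation}
Choose $x$ and $r\le t$ with $q=m(t)$. Since $m(t)\to0$ as $t\to0$, for all small $t$ we obtain
\begin{equation}
m(2t)\ge\big(2-3m(t)-ct\big)m(t)\ge2^{3/4}m(t).
\end{equation}
Iterating and using $m\le1$ gives $m(t)=O(t^{3/4})$.

\paragraph{Step 2: H\"older continuity of the amplitudes.} Let $\mu_x$ be the spectral measure of $\ket x$, so that
\begin{equation}
1-p_{xx}(r)=\iint\big(1-\cos r(\omega-\omega')\big)\,\dd\mu_x(\omega)\,\dd\mu_x(\omega').
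\end{equation}
We use the standard truncation argument for characteristic functions. If $|\omega-\omega'|\ge L$, the average of the integrand over $r\in[0,2/L]$ is at least $1/2$. Hence $(\mu_x\otimes\mu_x)(|\omega-\omega'|\ge L)\le2m(2/L)$. Choosing $L_0$ with $\mu_x([-L_0,L_0])\ge1/2$, we get
\begin{equation}
\mu_x(|\omega|\ge L+L_0)\le4m(2/L)=O(L^{-3/4}).
\end{equation}
Consequently, as $\epsilon\to0^+$,
\begin{equation}
I_x(\epsilon):=\int|\e^{-\ii\epsilon\omega}-1|\,\dd\mu_x(\omega)\le\epsilon\int_0^{2/\epsilon}\mu_x(|\omega|>L)\,\dd L=O(\epsilon^{3/4}).
\end{equation}
The spectral theorem and the Cauchy--Schwarz inequality now give, uniformly in $s$,
\begin{equation}\label{eq:holder}
|a_{xy}(s+\epsilon)-a_{xy}(s)|\le\sqrt{I_x(\epsilon)I_y(\epsilon)}=O(\epsilon^{3/4}).
\end{equation}

\paragraph{Step 3: iteration.} By Eq.~\eqref{eq:holder}, $\Delta_{xy}(\epsilon,s)=O(\epsilon^{3/4})$ uniformly in $s$, and $p_{xz}(\epsilon)=O(\epsilon^{3/2})$ for $x\ne z$. Eq.~\eqref{eq:rigid} thus implies, again uniformly in $s$,
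\begin{equation}
p_{xy}(s+\epsilon)=p_{xx}(\epsilon)\,p_{xy}(s)+O(\epsilon^{3/2}).
\end{equation}
Applying this $n$ times with $\epsilon=t/n$ yields
\begin{equation}
p_{xy}(s+t)=p_{xx}(t/n)^n\,p_{xy}(s)+O(n^{-1/2}).
\end{equation}
At $s=0$ this shows that $p_{xy}(t)=0$ for $x\ne y$, and that $p_{xx}(t/n)^n\to p_{xx}(t)$. For general $s$ it then gives $p_{xx}(s+t)=p_{xx}(t)p_{xx}(s)$. The middle term of Eq.~\eqref{eq:rigid} therefore vanishes, and the lower bound gives $\Delta=0$. Each $a_{yy}$ is continuous and multiplicative with $a_{yy}(0)=1$, so it is an exponential. \qed

\section{Proof of Theorem~\ref{thm:flat}}\label{app:flat}

Write $p_x(t)=\PP_1(x,t)$ and $g_y=\bra y\Gamma\ket y$. The preparation is supported on the span of $\R$. We first note that the process is classical if and only if
\begin{itemize}
\item[(a)] $T_{xy}(t)=0$ for $y\in\R$, $x\notin\R$;
\item[(b)] the restriction of $T(t)$ to $\R$ is a semigroup;
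\item[(c)] $p(t)=T(t)p(0)$.
\end{itemize}
Indeed, by Eq.~\eqref{eq:regr}, two-time consistency reads $p(t+s)=T(t)p(s)$, which gives (a) and (c). Three-time consistency gives (b). Conversely, under (a)--(c), Eq.~\eqref{eq:regr} is the law of a Markov chain on $\R$.

\paragraph{Case (I) is classical.} For $y\in\R$, Eq.~\eqref{eq:T} gives $T_{xy}(t)=\e^{-g_yt}\delta_{xy}+\pi_x(1-\e^{-g_yt})$. Since $V(t)$ is diagonal on the span of $\R$, (c) holds. An eigenvector of $K$ that overlaps $\ket0$ has eigenvalue zero, because $\bra0K=0$; hence every $y\in\R\cap\X_0$ has $g_y=0$. If all $g_y$ with $y\in\R$ vanish, (a) and (b) are trivial. Otherwise some $y\in\X_\e$ has $g_y>0$ and $\rho_{yy}>0$, so $\X_0\subset\R$. Then $T$ describes exponential decay into the absorbing states $\X_0$, and (a) and (b) hold.

\paragraph{Case (II) is classical exactly under Eq.~\eqref{eq:IIrho}.} Assume Eq.~\eqref{eq:II}. For $y\in\Y$, Eq.~\eqref{eq:T} gives
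\begin{equation}
T_{\pm\pm}=\frac{1+\e^{-gt}}2,\qquad T_{\mp\pm}=\frac{1-\e^{-gt}}2,\qquad T_{yy}=\e^{-g_yt}.
\end{equation}
Writing $V(t)\ket y=\e^{\lambda_yt}\ket y+\alpha_y(t)\ket v$, we also find
\begin{equation}
T_{\pm y}=\tfrac12|\alpha_y|^2+\tfrac12\big(1-\e^{-g_yt}-|\alpha_y|^2\big)=\tfrac12\big(1-\e^{-g_yt}\big).
\end{equation}
The other entries of these columns vanish. This is the semigroup of a Markov chain on $\R$, so (a) and (b) hold.

Since $p_y(t)=\e^{-g_yt}\rho_{yy}$ for $y\in\Y$, normalization reduces (c) to $h(t)=\e^{-gt}h(0)$, where
\begin{equation}
h(t)=p_+(t)-p_-(t)=2\re\bra vV(t)\rho\ket0 .
\end{equation}
On the span of $\R$ we have $\bra v(K+g)=\sum_yk_y\bra y$. Hence $\dot h+gh=2\re\sum_yk_y\e^{\lambda_yt}\bra y\rho\ket0$, and (c) is equivalent to Eq.~\eqref{eq:IIrho}.

\paragraph{There are no other cases.} Assume (a) and (b). Differentiating Eq.~\eqref{eq:T} at $t=0$ shows that, on $\R$,
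\begin{equation}\label{eq:Q}
T(t)=\e^{tQ},\qquad Q_{xy}=(\pi_x-\delta_{xy})\,g_y .
\end{equation}
We shall repeatedly use $|V_{xy}|^2\le T_{xy}$. If $g_y=0$ for all $y\in\R$, then $T$ is the identity on $\R$, and (I) holds.

Otherwise $\X_0\subset\R$, because $\dot T_{xy}(0)=\pi_xg_y$ for $x\ne y$. Put $\Y=\R\setminus\X_0$. For $x\in\Y$, row $x$ of $Q$ has no off-diagonal entries, so $V_{xy}(t)=0$ for $y\in\R\setminus\{x\}$. Together with (a), this shows that $\W$ is invariant under $K$, and that
\begin{equation}\label{eq:tri}
K\ket y-\lambda_y\ket y\in\W\cap\hilb_\e\qquad(y\in\Y),
\end{equation}
with $\lambda_y=K_{yy}$. Let $Z=\{z\in\X_0:g_z=0\}$.

\textit{Suppose $Z\ne\emptyset$.} Each $z\in Z$ is absorbing, so $\ket z$ is an eigenvector of $V(t)$. Since $\bra0V(t)=\bra0$, its eigenvalue is $1$. The vector
\begin{equation}
\ket\phi=\ket0-\sum_{z\in Z}\sqrt{\pi_z}\ket z=\sum_{x\in\X_0\setminus Z}\sqrt{\pi_x}\ket x
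\end{equation}
is then fixed by $V(t)$. Every state of $\X_0\setminus Z$ jumps to $Z$ at a positive rate, so $T_{xy}(t)\to0$ for $x,y\in\X_0\setminus Z$. Thus $\|\phi\|^2=\bra\phi V(t)\ket\phi\to0$, and $Z=\X_0$. Both $K$ and $\Gamma\geq0$ now vanish on $\W$, and so does $K^\dag=-K-\Gamma$. The vector in Eq.~\eqref{eq:tri} is therefore zero, and (I) holds.

\textit{Suppose $Z=\emptyset$.} Then $\ell=|\X_0|\ge2$, since $\Gamma\ket0=0$. The chain on $\X_0$ is irreducible, so $T_{xx}(t)$ converges to the stationary distribution $\sigma_x\propto\pi_x/g_x$.

On $\W$, the contraction semigroup $V(t)$ is the orthogonal sum of a unitary part and a part that decays exponentially. Let $\Pi\ge\ketbra00$ project onto the unitary part. By recurrence, $V(t_n)|_\W\to\Pi$ along some sequence $t_n\to\infty$. Taking this limit in Eq.~\eqref{eq:T} gives
\begin{equation}
\sigma_x-\pi_x=\Pi_{xx}(\Pi_{xx}-\pi_x)\ge0\qquad(x\in\X_0).
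\end{equation}
The left-hand sides sum to zero. Hence $\sigma=\pi$ and $\Pi=\ketbra00$. It follows that $g_x$ has a common value $g>0$ on $\X_0$, and that $A(t)$ decays on $\W$.

Eq.~\eqref{eq:Q} now gives $T_{xx}(t)=\pi_x+(1-\pi_x)\e^{-gt}$. Comparing with Eq.~\eqref{eq:T},
\begin{equation}
2\pi_x\re A_{xx}(t)+|A_{xx}(t)|^2-\pi_x\|A(t)x\|^2=(1-\pi_x)\e^{-gt}.
\end{equation}
Dividing by $\pi_x$ and summing over $\X_0$, we obtain
\begin{equation}\label{eq:trace}
2\re\tr\big(A(t)|_\W\big)+O\big(\|A(t)|_\W\|^2\big)=c_0\,\e^{-gt},\qquad c_0=\sum_{x\in\X_0}\frac1{\pi_x}-\ell\ge\ell(\ell-1).
\end{equation}
Let $\mu_1,\dots,\mu_{\ell-1}$ be the eigenvalues of $K$ on $\W\cap\hilb_\e$, with algebraic multiplicity, and let $-\beta=\max_j\re\mu_j<0$. The error term in Eq.~\eqref{eq:trace} is at most a polynomial times $\e^{-2\beta t}$. Multiplying by $\e^{\beta t}$ therefore gives, as $t\to\infty$,
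\begin{equation}
F(t):=\sum_{j:\,\re\mu_j=-\beta}2\cos(t\im\mu_j)=c_0\,\e^{(\beta-g)t}+o(1).
\end{equation}
The function $F$ is bounded, and it returns arbitrarily close to $F(0)\ge2$ at arbitrarily large times. Hence $\beta=g$, and
\begin{equation}
\ell(\ell-1)\le c_0=F(0)\le2(\ell-1).
\end{equation}
So $\ell=2$ and $c_0=2$, which forces both weights $\pi_x$ to equal $1/2$. Finally, $F(t)=2\cos(t\im\mu_1)\to2$ gives $\mu_1=-g$. Together with Eq.~\eqref{eq:tri}, this is Eq.~\eqref{eq:II}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Clearly (i) implies (ii). In Steps 1--5 we show that (ii) implies flatness, using the following criterion twice.

\begin{lemma}\label{lem:ode}
Let $\mathcal K\subset\hilb_\e$ be invariant under all $A(t)$, $t\ge0$. Suppose that, for every $\varphi\in C_c^\infty((0,\infty);\mathcal K)$,
\begin{equation}
\int A(s)\varphi(s)\,\dd s=0\quad\Longrightarrow\quad\int A(s)\dot\varphi(s)\,\dd s=0.
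\end{equation}
Then $A(t)|_{\mathcal K}$ is a semigroup.
\end{lemma}
\begin{proof}
Both integrals are linear maps from test functions to $\mathcal K$, and the second vanishes on the kernel of the first. Hence $-\int A\dot\varphi=L\int A\varphi$ for some operator $L$ on $\mathcal K$. This says that $\dot A=LA$ on $\mathcal K$ in the sense of distributions on $(0,\infty)$. By continuity at $0$, $A(t)|_{\mathcal K}=\e^{tL}$.
\end{proof}

\paragraph{Step 1: $\W$ is invariant.} For the preparation $\ket0$ and $x\in\X_\e$, two-time consistency reads
\begin{equation}
0=\sum_{z\in\X_0}\pi_z|V_{xz}(t)|^2 .
\end{equation}
Thus $\W$ is invariant under $V(t)$, and $\mathcal K_0:=\W\cap\hilb_\e$ is invariant under $A(t)$, for $t\ge0$.

\paragraph{Step 2: linearization.} Put $P_x(t)=U_t^\dag P_xU_t$ and $B_x(t)=P_x(t)-\sum_zP_zP_x(t)P_z$. Condition (ii) says that $B_x(t)$ has zero expectation in $U_s\ket{\psi,\vac}$, for all $\psi\in\hilb_{\rm S}$ and $t,s\ge0$. By polarization in $\psi$ and the stationarity of $\ket{0,\vac}$,
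\begin{equation}\label{eq:polar}
\bra{0,\vac}B_x(t)\,U_s\ket{\psi,\vac}=0 .
\end{equation}
Let $\varphi\in C_c^\infty((0,\infty);\hilb_\e)$ satisfy $\int A\varphi=0$. Then
\begin{equation}
\int\dd s\;U_s\ket{\varphi(s),\vac}=\ket{0,\eta}
\end{equation}
for some $\eta\in\mathfrak h$. This vector lies in the domain of $\HH$, which maps it to $-\ii\int\dd s\,U_s\ket{\dot\varphi(s),\vac}$. Hence Prop.~\ref{prop:field} applies to $\eta$, with $w_0=-\ii\int A\dot\varphi$. Integrating Eq.~\eqref{eq:polar} with $\psi=\varphi(s)$ gives
\begin{equation}\label{eq:lin}
\sqrt{\pi_x}\,\bra{x,\vac}U_t\ket{0,\eta}=\sum_z\pi_z\bra{z,\vac}P_x(t)\ket{z,\eta}.
\end{equation}
As $t\to0^+$, the left-hand side equals $-\ii t\sqrt{\pi_x}\braket{x|w_0}+o(t)$.

On the right-hand side, we use that $\bra\vac b^\dag(\eta)=0$ and that $P_x(t)$ commutes with $U_t^\dag b^\dag(\eta_t)U_t$. By Eq.~\eqref{eq:field},
\begin{align}
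\bra{z,\vac}P_x(t)\ket{z,\eta}&=\bra{z,\vac}\big[P_x(t),b^\dag(\eta)\big]\ket{z,\vac}\nonumber\\
&=-\ii\int_0^t\dd u\,\bra{z,\vac}\big[P_x(t),U_u^\dag\ketbra{w_u}0U_u\big]\ket{z,\vac}.
\end{align}
The integrand is continuous in $(t,u)$. At the origin it equals $\bra z[P_x,\ketbra{w_0}0]\ket z$, which vanishes because $\ket z$ is an eigenvector of $P_x$. The right-hand side of Eq.~\eqref{eq:lin} is therefore $o(t)$, and $\braket{x|w_0}=0$ for all $x\in\X_0$. We have proved
\begin{equation}\label{eq:star}
\int A\varphi=0\quad\Longrightarrow\quad\int A\dot\varphi\ \perp\ \W .
\end{equation}
If $\varphi$ takes values in $\mathcal K_0$, then $\int A\dot\varphi$ also belongs to $\W$, so it vanishes. By Lemma~\ref{lem:ode}, $A(t)$ is a semigroup on $\mathcal K_0$. In particular, $\xi_u(\psi)\in\OO$ for all $\psi\in\mathcal K_0$ and $u\ge0$.

If $\X_\e$ is empty, this already proves flatness. Assume in Steps 3--5 that it is not.

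\paragraph{Step 3: a two-excitation estimate.} Let $m(t)=\max_{x\in\X_\e}\max_{0\le r\le t}(1-|A_{xx}(r)|^2)$. We claim that there is a constant $c$ such that
\begin{equation}\label{eq:two}
\big\|P_xU_t\ket{\psi,\eta}\big\|^2\le c\,t\,m(t)\,\|\eta\|^2
\end{equation}
for all $t\geq0$, $x\in\X_\e$, $\eta\in\mathfrak h$, and $\psi\in\mathcal K_0$ with $\|\psi\|\le1$.

By density, we may take $\eta$ in the domain of $\hat\omega$. Eq.~\eqref{eq:field} gives
\begin{equation}
U_t\ket{\psi,\eta}=b^\dag(\eta_t)U_t\ket{\psi,\vac}-\ii\int_0^t\dd u\;U_{t-u}\ket{w_u,\xi_u(\psi)}.
\end{equation}
By Step 1, $P_x$ annihilates the first term. In the second, $\xi_u(\psi)\in\OO$, so Prop.~\ref{prop:out} yields
\begin{equation}
P_xU_t\ket{\psi,\eta}=-\ii\int_0^t\dd u\;\theta(u)\ket{x,\zeta_u},
\end{equation}
where $\theta(u)=\bra xA(t-u)\ket{w_u}$ and $\zeta_u=\e^{-\ii(t-u)\hat\omega}\xi_u(\psi)$. For $u\le u'$, the same proposition gives
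\begin{equation}
\braket{\zeta_u|\zeta_{u'}}=\bra{0,\xi_u(\psi)}U_{u'-u}^\dag U_{u'}\ket{\psi,\vac}=\|\xi_u(\psi)\|^2=:\nu(u).
\end{equation}
Here $\nu(u)=\|\psi\|^2-\|A(u)\psi\|^2$. Since $A$ is a contraction semigroup on $\mathcal K_0$, the function $\nu$ is smooth and nondecreasing, with $\nu(0)=0$ and $\nu(t)\le ct$. Therefore
\begin{align}
\big\|P_xU_t\ket{\psi,\eta}\big\|^2&=\int_0^t\!\!\int_0^t\overline{\theta(u)}\,\theta(u')\,\nu(\min\{u,u'\})\,\dd u\,\dd u'\nonumber\\
&=\int_0^t\dd r\;\dot\nu(r)\,\Big|\int_r^t\theta(u)\,\dd u\Big|^2 .\label{eq:gram}
\end{align}
Applying Eq.~\eqref{eq:field}, with $\eta_r$ in place of $\eta$, to the vector $\ket{0,\vac}$ shows that
\begin{equation}
-\ii\int_r^t\theta(u)\,\dd u=\bra{x,\vac}U_{t-r}\ket{0,\eta_r}.
\end{equation}
Since $\ket{0,\eta_r}\perp\ket{x,\vac}$, the squared modulus of this amplitude is at most $(1-|A_{xx}(t-r)|^2)\|\eta\|^2\le m(t)\|\eta\|^2$. Inserting this in Eq.~\eqref{eq:gram} proves Eq.~\eqref{eq:two}.

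\paragraph{Step 4: the levels in $\X_\e$.} Take $x,y\in\X_\e$ and the preparation $\ket y$. For $z\in\X_\e$,
\begin{equation}
\PP_2(x,t+s;z,s)=|A_{xz}(t)|^2|A_{zy}(s)|^2 .
\end{equation}
For $z\in\X_0$, write $\ket z=\sqrt{\pi_z}\ket0+\ket{\tilde z}$ with $\tilde z\in\mathcal K_0$. Then
\begin{equation}
P_zU_s\ket{y,\vac}=V_{zy}(s)\ket{z,\vac}+\pi_z\ket{0,\xi_s(y)}+\sqrt{\pi_z}\,\ket{\tilde z,\xi_s(y)}.
\end{equation}
Apply $P_xU_t$. The first term gives zero, by Step 1. The second gives $\pi_zD_{xy}(t,s)\ket{x,\vac}$. The third gives a vector with one boson, orthogonal to the previous one. Two-time consistency thus becomes
\begin{align}
&|A_{xy}(t+s)|^2-\sum_{z\in\X_\e}|A_{xz}(t)|^2|A_{zy}(s)|^2\nonumber\\
&\qquad=\kappa\,|D_{xy}(t,s)|^2+\sum_{z\in\X_0}\pi_z\big\|P_xU_t\ket{\tilde z,\xi_s(y)}\big\|^2,
\end{align}
with $\kappa=\sum_z\pi_z^2\in(0,1]$. By Eq.~\eqref{eq:two}, the last sum lies between $0$ and $c\,t\,m(t)$. By Step 1,
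\begin{equation}
D_{xy}(t,s)=A_{xy}(t+s)-\sum_{z\in\X_\e}A_{xz}(t)A_{zy}(s).
\end{equation}
The hypotheses of Lemma~\ref{lem:rigid} therefore hold for $\{\ket{y,\vac}\}_{y\in\X_\e}$. Combining its conclusion with Step 1, we obtain
\begin{equation}\label{eq:rows}
\bra xA(t)=\e^{\lambda_xt}\bra x\qquad(x\in\X_\e,\ t\ge0).
\end{equation}

\paragraph{Step 5: flatness.} Let $\varphi\in C_c^\infty((0,\infty);\hilb_\e)$ satisfy $\int A\varphi=0$. For $x\in\X_\e$, Eq.~\eqref{eq:rows} and an integration by parts give
\begin{equation}
\bra x\int A\dot\varphi=-\lambda_x\bra x\int A\varphi=0.
\end{equation}
Together with Eq.~\eqref{eq:star}, this shows that $\int A\dot\varphi=0$. By Lemma~\ref{lem:ode} with $\mathcal K=\hilb_\e$, the coupling is flat.

\paragraph{Step 6: conclusion.} Since the coupling is flat, Eq.~\eqref{eq:regr} holds, and (ii) reads $p(t+s)=T(t)p(s)$ for every preparation, with $p_x(t)=\PP_1(x,t)$. Taking $\rho=P_y$ shows that $T$ is a semigroup. Eq.~\eqref{eq:regr} is then the law of a Markov chain for every $\rho$, which proves (i).

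Assume (i), so that the coupling is flat. Apply Theorem~\ref{thm:flat} to the preparations of full rank, for which $\R=\X$. Either $K$ is diagonal in the basis, or Eq.~\eqref{eq:II} holds and Eq.~\eqref{eq:IIrho} is satisfied by all these preparations. In the second case, setting $t=0$ in Eq.~\eqref{eq:IIrho} forces every $k_y$ to vanish. This is (iii).

Conversely, (iii) and Theorem~\ref{thm:flat} give classicality for all preparations of full rank. These are dense and Eq.~\eqref{eq:cons} is linear in $\rho$, so (i) follows.

Finally, if (iii) fails, so does (ii). For some $x,t,s$, the difference
\begin{equation}
\PP_1(x,t+s)-\sum_z\PP_2(x,t+s;z,s)
\end{equation}
then equals $\tr(\rho X)$ for a nonzero Hermitian operator $X$. Its zero set has Lebesgue measure zero among mixed states and Haar measure zero among pure states. \qed

\end{document}
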